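\documentclass[12pt,reqno,openany]{amsbook}
\usepackage{amssymb,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\St}{\mathbb S^2}
\newcommand{\rp}{\mathbb RP^2}
\newcommand{\ab}{^{\mathrm{Ab}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\newtheoremstyle{citing}{}{}{\itshape}{\parindent}{\scshape}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\begin{document}

\title{The lower central series of the two-string and mixed braid groups
of the punctured sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the determination of the lower central series of the braid groups
$B_m(\St\setminus\{x_1,\ldots,x_n\})$. After the work of Gon\c{c}alves and
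Guaschi, the outstanding case was $m=2$, $n\geq 3$. For $m=2$ and every $n$, we
describe each term of the series as an iterated semi-direct product of explicit
free groups. From the second term onwards, the successive quotients are direct
sums of copies of $\Z_2$, for which we give a basis and a closed formula for the
number of summands. The case $n=3$ is that of the affine Artin group of type
$\widetilde C_2$.

We then compute the lower central quotients of every mixed braid group of the
sphere or punctured sphere that has at most one block of size~$2$, and those of
the groups $B_{1,m}(\rp)$ and $B_{2,m}(\rp)$, $m\geq 3$. This proves the
conjecture of Darn\'e, Palmer and Souli\'e on the stage at which the series of
$B_{2,m}(\St)$ and $B_{1,m}(\rp)$ stop. It also shows that the series of
$B_{2,m}(\rp)$, the one family left undecided in their classification, does not
stop.
\end{abstract}

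\maketitle

\chapter*{Preface}

\section{Generalities and definitions}

Let $M$ be a connected surface, and let $\lambda=(m_1,\ldots,m_l)$ be a sequence
of positive integers with sum $m$. We write $D_\lambda(M)$ for the space of
ordered $m$-tuples of distinct points of $M$, modulo
$S_{m_1}\times\cdots\times S_{m_l}$. Its fundamental group $B_\lambda(M)$ is a
\emph{mixed} (or \emph{partitioned}) braid group, whose strings are divided into
\emph{blocks} of sizes $m_1,\ldots,m_l$. The extreme cases $\lambda=(m)$ and
$\lambda=(1,\ldots,1)$ are the braid group $B_m(M)$ and the pure braid group
$P_m(M)$. For $n\geq 0$, we set $\St_n=\St\setminus\{x_1,\ldots,x_n\}$. If
$n\geq 1$, we place $x_n$ at infinity and regard $\St_n$ as the plane with $n-1$
punctures. In particular, $B_m(\St_1)$ and $P_m(\St_1)$ are Artin's groups $B_m$
and $P_m$.

Commutators are written $[g,h]=ghg^{-1}h^{-1}$. The lower central series of a
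group $G$ is given by $\Gamma_1(G)=G$ and $\Gamma_{i+1}(G)=[G,\Gamma_i(G)]$. We
put $L_i(G)=\Gamma_i(G)/\Gamma_{i+1}(G)$ and $G\ab=L_1(G)$. The series
\emph{stops at $\Gamma_i$} if $i$ is the least integer for which $L_i(G)$ is
trivial. Finally, $\Z_d$ is the cyclic group of order $d$, $v_2$ is the $2$-adic
valuation, and $\mu$ is the M\"obius function.

\section{Braid group series and earlier work}

The group $B_1(\St_n)$ is free, and its lower central series is known by the
work of Magnus and Witt~\cite{MKS}. That of $P_m$ was determined by Falk and
Randell~\cite{FR} and by Kohno~\cite{Ko}. Extending results of Gorin and
Lin~\cite{GL}, Gon\c{c}alves and Guaschi~\cite{GG} showed that the series of
$B_m(\St_n)$ stops at $\Gamma_2$ for all $m\geq 3$ and all $n$. They also computed
the series of $B_2(\St_2)$, whose quotient by its centre is $\Z_2\ast\Z$, using
Gaglione's work on free products~\cite{Ga}. A similar reduction is available for
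the torus~\cite{BGG}. For $B_2(\St_3)$, which is the affine Artin group of type
$\widetilde C_2$, it was shown in~\cite{GG} that the $L_i$, $i\geq 2$, are finite
sums of copies of $\Z_2$. The number of summands and the description of the
commutator subgroup were left open, as was the series of $B_2(\St_n)$ for larger
$n$. Recent results on the Zassenhaus series of Artin groups~\cite{ELM} require
an FC-type hypothesis, which $\widetilde C_2$ does not satisfy at the prime~$2$.

The most extensive study to date is the memoir of Darn\'e, Palmer and
Souli\'e~\cite{DPS}. They decide whether the series of $B_\lambda(M)$ stops for
every $\lambda$ and $M$, except for $B_{2,m}(\rp)$, $m\geq 3$, and in several cases
they compute the whole series. For $B_{2,m}(\St)$ and $B_{1,m}(\rp)$, $m\geq 3$,
they prove that the series stops, determine where to within one step, and
conjecture that it does so at $\Gamma_{v_2(m)+2}$ and $\Gamma_{v_2(m)+3}$
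respectively~\cite[Introduction and Table~2]{DPS}.

\section{Statement of the main results}

Chapter~\ref{chap:two} deals with $B_2(\St_n)$. For $j\geq 1$, let $F_j$ be the
free group on $y,u,z_1,\ldots,z_{j-1}$, let $N_j$ be the normal closure of $y$ and
$u$, and let $N_j^0$ consist of the elements of $N_j$ whose exponent sum in $y$ is
zero. We embed $F_j$ in the ring
$\mathcal A=\Z\langle\!\langle Y,U,Z_1,\ldots,Z_{j-1}\rangle\!\rangle$ of
non-commutative power series by $y\mapsto 1+Y$, $u\mapsto 1+U$ and
$z_l\mapsto 1+Z_l$. We assign the \emph{weights}
\[
w(Y)=1,\qquad w(U)=w(Z_l)=2,
\]
extend $w$ additively to monomials $T$, and set
$w(\sum c_T T)=\min\,(v_2(c_T)+w(T))$. For $i\geq 2$, let
\[
N_{j,i}=\{g\in N_j^0 \mid w(g-1)\geq i\}.
\]
We shall also need the integers
\[
W_k(q)=\frac1k\sum_{d\mid k}\mu\Bigl(\frac kd\Bigr)q^d
\quad\text{and}\quad
V_k(j)=\frac1k\sum_{d\mid k}\mu\Bigl(\frac kd\Bigr)
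\Tr\begin{pmatrix}1&j\\1&0\end{pmatrix}^{d}.
\]
Our main theorem is the following.

\begin{thm}\label{th:two}
Let $n\geq 1$ and $i\geq 2$.
\begin{enumerate}[(a)]
\item There is a decomposition
$B_2(\St_n)=N_{n-1}\rtimes(\cdots\rtimes(N_1\rtimes\Z))$ for which
\[
\Gamma_i(B_2(\St_n))=N_{n-1,i}\rtimes(\cdots\rtimes(N_{2,i}\rtimes N_{1,i})).
\]
\item The group $L_i(B_2(\St_n))$ is the direct sum of $R_i(n)$ copies of $\Z_2$,
where
\[
R_i(n)=\sum_{j=1}^{n-1}\Biggl(\,\sum_{k=2}^{i}V_k(j)
-\sum_{k=1}^{\lfloor i/2\rfloor}W_k(j-1)\Biggr).
\]
\end{enumerate}
\end{thm}

The lower central series of $B_m(\St_n)$ is thus known for all $m$ and $n$. Some
values of $R_i(n)$ are listed in Table~\ref{tab:values}. The row $n=2$ agrees
with~\cite{GG}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c|c|}\hline
 & $i=2$ & $i=3$ & $i=4$ & $i=5$ & $i=6$\\ \hline\hline
$n=2$ & 1 & 2 & 3 & 5 & 7\\ \hline
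$n=3$ & 2 & 5 & 9 & 17 & 28\\ \hline
$n=4$ & 3 & 9 & 18 & 38 & 70\\ \hline
\end{tabular}\medskip
\caption{\label{tab:values}The number $R_i(n)$ of summands of $L_i(B_2(\St_n))$.}
\end{table}

In Chapter~\ref{chap:mixed}, we extend part~(b) to mixed braid groups.

\begin{thm}\label{th:mixed}
Let $n\geq 0$ and $i\geq 2$. Suppose that $\lambda$ has $p$ blocks of size~$1$,
$\varepsilon$ blocks of size~$2$ and $r$ blocks of size at least~$3$, where
$\varepsilon\in\{0,1\}$.
\begin{enumerate}[(a)]
\item If $n+p\geq 1$ then $L_i(B_\lambda(\St_n))\cong\Z^{\alpha_i}\oplus\Z_2^{\beta_i}$,
where
\[
\alpha_i=\sum_{q=\max(n,1)}^{n+p-1}W_i(q-1)
\quad\text{and}\quad
\beta_i=\varepsilon\,\bigl(R_i(n+p)+r\bigr).
\]
\item Suppose that $n=p=0$. If $\varepsilon=0$ or $r=0$ then $L_i(B_\lambda(\St))$
is trivial. Otherwise, let $d$ be the greatest common divisor of the sizes of
the $r$ large blocks. Then
\[
L_i(B_\lambda(\St))\cong
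\begin{cases}
\Z_2^{r} & \text{if $i\leq v_2(d)+1$}\\
\Z_2^{r-1} & \text{if $i\geq v_2(d)+2$.}
\end{cases}
\]
In particular, for $m\geq 3$ the series of $B_{2,m}(\St)$ stops at
$\Gamma_{v_2(m)+2}$.
\end{enumerate}
\end{thm}

The case $\varepsilon=0$ follows readily from~\cite{FR,DPS}, and is included for
completeness. Our treatment of the large blocks follows~\cite{DPS}: their braid
group may be replaced by its Abelianisation.

We have not obtained the quotients when $\lambda$ has two or more blocks of
size~$2$ (see Remarks~\ref{rem:two}). Nor do we treat surfaces of higher genus, or
the outstanding cases of the derived series in~\cite{GG}.

\section{Extension to the projective plane}

In Chapter~\ref{chap:proj}, we settle the two remaining questions of~\cite{DPS}
mentioned above.

\begin{thm}\label{th:proj}
Let $m\geq 3$.
\begin{enumerate}[(a)]
\item $L_i(B_{1,m}(\rp))\cong\Z_2$ for $2\leq i\leq v_2(m)+2$, and the series stops
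at $\Gamma_{v_2(m)+3}$.
\item $L_i(B_{2,m}(\rp))$ is isomorphic to $\Z_2\oplus\Z_2$ for $i=2,3$, and to
$\Z_2$ for all $i\geq 4$. In particular, the series does not stop.
\end{enumerate}
\end{thm}

\chapter{The lower central series of $B_2(\St_n)$}\label{chap:two}

This chapter contains the proof of Theorem~\ref{th:two}. After recalling some
known results in Section~\ref{sec:gen}, we decompose $B_2(\St_n)$ in
Section~\ref{sec:dec} by filling in the punctures one at a time. In
Section~\ref{sec:filt}, we study the filtration of $F_j$ by weight. In
Section~\ref{sec:proof}, we show that on $N_j^0$ it coincides with the filtration
induced by the lower central series.

\section{Generalities}\label{sec:gen}

The first part of the following lemma is well known (cf.~\cite{Da,GP}). The
second is due to Falk and Randell~\cite{FR}.

\begin{lem}\label{lem:semi}
Let $E=K\rtimes Q$, and set $K_1=K$ and $K_{i+1}=[E,K_i]$.
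\begin{enumerate}[(a)]
\item $\Gamma_i(E)=K_i\rtimes\Gamma_i(Q)$, and so
$L_i(E)\cong K_i/K_{i+1}\oplus L_i(Q)$.
\item If $Q$ acts trivially on $K\ab$ then $K_i=\Gamma_i(K)$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of part~(a)]
By the three subgroups lemma, $[\Gamma_a(E),K_b]\subseteq K_{a+b}$. So modulo
$K_{i+1}$, the subgroup $K_i$ is central and $K$ commutes with $\Gamma_i(Q)$. Hence
$[E,K_i\,\Gamma_i(Q)]=K_{i+1}\,\Gamma_{i+1}(Q)$, and the result follows by
induction.
\end{proof}

We shall use the following results of~\cite{DPS} (see Table~1 of that memoir).

\begin{prop}[\cite{DPS}]\label{prop:dps}\mbox{}
\begin{enumerate}[(a)]
\item If $n\geq 1$ then $B_\lambda(\St_n)\ab$ is free Abelian, with basis
consisting of: a half-twist $s_a$ of two points of block $a$, for each block of
size at least~$2$; a full twist $c_{a,b}$ of a point of block $a$ with a point of
block $b$, for $a<b$; and a loop $y_{a,q}$ of a point of block $a$ around $x_q$,
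for $1\leq q\leq n-1$.
\item If $n\geq 0$ and all blocks have size at least~$3$ then
$\Gamma_2(B_\lambda(\St_n))=\Gamma_3(B_\lambda(\St_n))$.
\item Let $M$ be non-orientable and let $m\geq 3$. Then
$\Gamma_2(B_m(M))=\Gamma_3(B_m(M))$. The homomorphism
$h\colon B_m(M)\to H_1(M;\Z)$ given by the sum of the strings, together with the
sign of the permutation, induces an isomorphism
$B_m(M)\ab\cong H_1(M;\Z)\oplus\Z_2$.
\end{enumerate}
\end{prop}

The coordinates in the basis of part~(a) are given by winding numbers. An
orientation-preserving homeomorphism of $\St_n$ fixes the classes $s_a$ and
$c_{a,b}$, and sends a loop around a puncture to a loop around the image of that
puncture.

If $n\geq 1$ and $\lambda=(\lambda',\lambda'')$, where $\lambda''$ has $m''$
strings, then forgetting the strings of $\lambda'$ yields the Fadell-Neuwirth
short exact sequence~\cite{FaN,GG}
\begin{equation}\label{eq:fn}
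1\to B_{\lambda'}(\St_{n+m''})\to B_\lambda(\St_n)\to B_{\lambda''}(\St_n)\to 1.
\end{equation}
It splits, since points may be added near infinity. An element of the quotient
acts on the Abelianisation of the kernel by permuting the $y_{a,q}$ according to
its permutation of the $m''$ additional punctures. In particular, \emph{pure
braids act trivially}.

\section{A decomposition of $B_2(\St_n)$}\label{sec:dec}

Let $H_n$ be the subgroup of $B_{n+1}$ of those braids whose permutation belongs
to $\ang{(1\,2)}$. By~\eqref{eq:fn}, the group $G_n=B_2(\St_n)$ is the kernel of
the homomorphism $H_n\to P_{n-1}$ that forgets the first two strings, and
Lemma~\ref{lem:semi} gives
\begin{equation}\label{eq:GH}
\Gamma_i(G_n)=G_n\cap\Gamma_i(H_n)\quad\text{for all $i\geq 1$.}
\end{equation}
As usual, let
$A_{a,b}=\sigma_{b-1}\cdots\sigma_{a+1}\sigma_a^2\sigma_{a+1}^{-1}\cdots\sigma_{b-1}^{-1}$.
Fix $j\geq 1$. The kernel of the homomorphism $H_{j+1}\to H_j$ that forgets the
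last string is free on the elements $a_q=A_{q,j+2}$, $1\leq q\leq j+1$. We identify
it with $F_j$ by setting
\[
y=a_1,\qquad u=a_2a_1^{-1},\qquad z_l=a_{l+2}\quad(1\leq l\leq j-1).
\]
Forgetting the first two strings kills $y$ and $u$, and is injective on the
subgroup generated by the $z_l$. Thus $F_j\cap G_{j+1}=N_j$. The standard inclusion
$B_{j+1}\subset B_{j+2}$ sends $G_j$ into $G_{j+1}$, and so
\begin{equation}\label{eq:dec}
G_{j+1}=N_j\rtimes G_j,\quad\text{where $G_1=\ang{\sigma_1}\cong\Z$.}
\end{equation}
Until the proof of Theorem~\ref{th:two}, we write $H$, $G$, $F$, $N$ and $N^0$ for
$H_{j+1}$, $G_{j+1}$, $F_j$, $N_j$ and $N_j^0$.

For $1\leq q\leq j$, conjugation by $\sigma_q$ acts on $F$ by Artin's formulae
\[
\sigma_qa_q\sigma_q^{-1}=a_{q+1},\qquad
\sigma_qa_{q+1}\sigma_q^{-1}=a_{q+1}^{-1}a_qa_{q+1},
\]
the other generators being fixed. Let $\sigma=\sigma_1$, and let $t_l=A_{2,l+2}$
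for $1\leq l\leq j-1$. Then $t_l=b\sigma_2^2b^{-1}$, where
$b=\sigma_{l+1}\cdots\sigma_3$ commutes with $a_1$ and $a_2$ and conjugates $a_3$ to
$z_l$. So $t_la_2t_l^{-1}=z_l^{-1}a_2z_l$. Further, the pure braid $t_l$ sends each
$z_k$ to a conjugate of itself in $F$. Hence there are elements $g_{k,l}\in F$ such
that
\begin{equation}\label{eq:act}
\begin{aligned}
[\sigma,y]&=u, & [\sigma,a_1a_2]&=1, & [\sigma,z_k]&=1,\\
[t_l,y]&=1, & [t_l,u]&=[z_l^{-1},a_2], & [t_l,z_k]&=[g_{k,l},z_k].
\end{aligned}
\end{equation}

Our task is to identify the subgroups
\[
\Lambda_i=N\cap\Gamma_i(H).
\]
Since $N$ is normal in $H$, it is immediate that
\begin{equation}\label{eq:lam}
[H,\Lambda_i]\subseteq\Lambda_{i+1},\qquad
[\Lambda_a,\Lambda_b]\subseteq\Lambda_{a+b},\qquad
N\cap\Gamma_i(F)\subseteq\Lambda_i.
\end{equation}

\begin{lem}\label{lem:lam}\mbox{}
\begin{enumerate}[(a)]
\item $\Gamma_i(G)=\Lambda_i\rtimes\Gamma_i(G_j)$ and $\Lambda_{i+1}=[G,\Lambda_i]$
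for all $i\geq 1$.
\item $u\in\Lambda_2\subseteq N^0$.
\item If $i\geq 2$ and $g\in\Lambda_i$ then $g^2\in\Lambda_{i+1}$.
\end{enumerate}
\end{lem}

\begin{proof}\mbox{}
\begin{enumerate}[(a)]
\item By~\eqref{eq:GH}, $\Lambda_i=N\cap\Gamma_i(G)$. Now apply
Lemma~\ref{lem:semi} to~\eqref{eq:dec}.
\item We have $u=[\sigma,y]$. The exponent sum in $y$ is the restriction to $F$ of
a homomorphism $H\to\Z$, namely the total winding number of the last string
around the first two. It therefore vanishes on $\Lambda_2$.
\item By part~(a), the commutator induces surjective homomorphisms
\[
G\ab\otimes\Lambda_i/\Lambda_{i+1}\to\Lambda_{i+1}/\Lambda_{i+2},
\]
so it suffices to treat the case $i=2$. The group $N$ is generated by the
conjugates of $y$ in $H$. Hence $\Lambda_1/\Lambda_2$ is generated by the coset of
$y$, which is also that of $a_2$. By Proposition~\ref{prop:dps}(a), $G\ab$ is
generated by the cosets of $\sigma$, $y$ and the $t_l$. Since $y$ and the $t_l$
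commute with $y$, the group $\Lambda_2/\Lambda_3$ is generated by the coset of
$[\sigma,y]$. Finally, $[\sigma,y]^2\equiv[\sigma,a_1a_2]=1$ modulo $\Lambda_3$.
\qedhere
\end{enumerate}
\end{proof}

\section{The filtration of $F_j$ by weight}\label{sec:filt}

Filtrations of free groups in which a prime carries a weight go back to
Lazard~\cite{Laz}, and the derivations associated below to automorphisms are of
the kind introduced by Andreadakis~\cite{An}. What is particular to the present
situation is the choice of weights: the $z_l$ have weight~$2$, although they do
not lie in $\Gamma_2(H)$.

Let $\mathcal A_i=\{f\in\mathcal A\mid w(f)\geq i\}$. Then
$\mathcal A_a\mathcal A_b\subseteq\mathcal A_{a+b}$, and the associated graded ring
is the free associative algebra
\[
\mathfrak A=\Z_2[\xi]\ang{Y,U,Z_1,\ldots,Z_{j-1}},
\]
where $\xi$, of weight~$1$, is the class of the integer~$2$. Let
$\Phi_i=\{g\in F\mid g-1\in\mathcal A_i\}$. For $g\in\Phi_i$, let $\ini_i(g)$ be the
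class of $g-1$ in $\mathcal A_i/\mathcal A_{i+1}$. Then $\Phi_1=F$, each $\Phi_i$ is
normal in $F$, and $\ini_i$ is a homomorphism with kernel $\Phi_{i+1}$. The
identities $[g,h]-1=(gh-hg)g^{-1}h^{-1}$ and $g^2-1=2(g-1)+(g-1)^2$ show that if
$g\in\Phi_a$ and $h\in\Phi_b$ then $[g,h]\in\Phi_{a+b}$, $g^2\in\Phi_{a+1}$, and
\begin{equation}\label{eq:in}
\begin{aligned}
\ini_{a+b}([g,h])&=[\ini_a(g),\ini_b(h)],\\
\ini_{a+1}(g^2)&=\xi\,\ini_a(g)\quad\text{provided that $a\geq 2$.}
\end{aligned}
\end{equation}
In particular, $\Gamma_i(F)\subseteq\Phi_i$. Since $y$ is the only generator of
weight~$1$, we also have $\ini_1(F)=\{0,Y\}$ and $\Gamma_2(F)\subseteq\Phi_3$.

\begin{lem}\label{lem:der}
Let $\beta\in H$. Then $[\beta,\Phi_i]\subseteq\Phi_{i+1}$ for all $i$, and there is
a $\Z_2[\xi]$-linear derivation $\delta_\beta$ of $\mathfrak A$ such that
$\ini_{i+1}([\beta,g])=\delta_\beta(\ini_i(g))$ for all $g\in\Phi_i$. Further,
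\[
\begin{aligned}
\delta_\sigma(Y)&=U, & \delta_\sigma(Z_k)&=0,\\
\delta_{t_l}(U)&=[Z_l,Y], & \delta_{t_l}(Z_k)&\in\{0,[Y,Z_k]\}.
\end{aligned}
\]
\end{lem}

\begin{proof}
On $F\ab$, conjugation by $\beta$ either is the identity, or exchanges $a_1$ and
$a_2$ and fixes the $z_k$. So modulo $\Gamma_2(F)$, we have $[\beta,y]\in\{1,u\}$,
$[\beta,u]\in\{1,u^{-2}\}$ and $[\beta,z_k]=1$. As $\Gamma_2(F)\subseteq\Phi_3$, it
follows that $[\beta,y]\in\Phi_2$ and $[\beta,u],[\beta,z_k]\in\Phi_3$.

Extend conjugation by $\beta$ to a ring endomorphism $\varphi$ of $\mathcal A$ by
substitution of the variables, and let $\Delta=\varphi-\mathrm{Id}$. We have just
seen that $\Delta(T)\in\mathcal A_{w(T)+1}$ for each variable $T$. The map $\Delta$ is
$\Z$-linear, and
\[
\Delta(ff')=\Delta(f)f'+f\Delta(f')+\Delta(f)\Delta(f').
\]
Hence $\Delta(\mathcal A_i)\subseteq\mathcal A_{i+1}$ for all $i$, and $\Delta$ induces
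a derivation $\delta_\beta$ of $\mathfrak A$ that raises weight by one. The first
assertions now follow from the equality $[\beta,g]-1=\Delta(g-1)\,g^{-1}$. The
formulae come from~\eqref{eq:act} and~\eqref{eq:in}, because $\ini_1(a_2)=Y$ and
$\mathfrak A$ has characteristic~$2$.
\end{proof}

We next recall Hall's basis theorem (\cite[Chapter~11]{H}, \cite[Chapter~II]{Bo}).
Fix an ordered system of basic commutators $c$ in $y,u,z_1,\ldots,z_{j-1}$. Let
$\ell(c)$ be the length of $c$, let $\bar c$ be the corresponding Lie monomial in
$Y,U,Z_1,\ldots,Z_{j-1}$, and let $w(c)$ be the weight of $\bar c$. For each
$\nu\geq 2$, every $g\in F$ is uniquely an ordered product
\begin{equation}\label{eq:hall}
g=\Bigl(\prod_{\ell(c)<\nu}c^{e_c}\Bigr)\,g',\quad
\text{where $e_c\in\Z$ and $g'\in\Gamma_\nu(F)$.}
\end{equation}
The $\bar c$ form a basis of the free Lie algebra
$\mathfrak L\subset\Z_2\ang{Y,U,Z_1,\ldots,Z_{j-1}}$. They are thus linearly
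independent over $\Z_2[\xi]$ in $\mathfrak A$. By~\eqref{eq:in}, $c\in\Phi_{w(c)}$ and
$\ini_{w(c)}(c)=\bar c$.

Let $\mathcal C_j$ be the set of basic commutators other than $y$ in which $y$ or
$u$ appears. Its elements belong to $N^0$ and have weight at least~$2$. Note that
$N_{j,i}=N^0\cap\Phi_i$.

\begin{lem}\label{lem:basis}
Let $i\geq 2$.
\begin{enumerate}[(a)]
\item Let $g\in N_{j,i}$ and $\nu>i$. If $e_c\neq 0$ in~\eqref{eq:hall} then
$c\in\mathcal C_j$ and $w(c)+v_2(e_c)\geq i$.
\item The group $\ini_i(N_{j,i})\cong N_{j,i}/N_{j,i+1}$ is a $\Z_2$-vector space with
basis consisting of the elements
$\xi^{i-w(c)}\bar c=\ini_i\bigl(c^{2^{i-w(c)}}\bigr)$, where $c\in\mathcal C_j$ and
$w(c)\leq i$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $e_y=0$ because $g\in N^0$. Apply to~\eqref{eq:hall} the endomorphism of
$F$ that kills $y$ and $u$ and fixes the $z_l$. By uniqueness, $e_c=0$ whenever $c$
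involves only the $z_l$. So only elements of $\mathcal C_j$ occur.

If $e_c\neq 0$, set $\kappa(c)=w(c)+v_2(e_c)$. By~\eqref{eq:in}, $c^{e_c}$ belongs to
$\Phi_{\kappa(c)}$, and its image under $\ini_{\kappa(c)}$ is $\xi^{v_2(e_c)}\bar c$.
Let $\kappa$ be the minimum of the $\kappa(c)$, and recall that $g'\in\Phi_{i+1}$. If
$\kappa>i$ then $\ini_i(g)=0$. If $\kappa\leq i$ then
\[
\ini_\kappa(g)=\sum_{\kappa(c)=\kappa}\xi^{\kappa-w(c)}\bar c.
\]
This is non zero, which forces $\kappa=i$. Both parts follow.
\end{proof}

\section{The lower central series of $B_2(\St_n)$}\label{sec:proof}

The key step is the following.

\begin{prop}\label{prop:key}
$\Lambda_i=N_{j,i}$ for all $i\geq 2$.
\end{prop}

By Lemmas~\ref{lem:lam}(a) and~\ref{lem:der} and induction,
$\Lambda_i\subseteq\Phi_i$ for all $i\geq 1$. Together with Lemma~\ref{lem:lam}(b),
this proves that $\Lambda_i\subseteq N_{j,i}$ for $i\geq 2$. We first prove a graded
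form of the converse. Let $\mathfrak N$ be the ideal of $\mathfrak L$ generated by
$Y$ and $U$, and let $\mathfrak N_i$ be its component of weight $i$.

\begin{lem}\label{lem:gen}
$\mathfrak N_i\subseteq\ini_i(\Lambda_i)$ for all $i\geq 1$.
\end{lem}

\begin{proof}
Let $D$ run over the products $\ad(Z_{l_1})\cdots\ad(Z_{l_k})$, $k\geq 0$. The Lie
subalgebra generated by the elements $DY$ and $DU$ is invariant under $\ad(Y)$,
$\ad(U)$ and all of the $\ad(Z_l)$, and so is equal to $\mathfrak N$. Thus
$\mathfrak N$ is spanned by $[\mathfrak N,\mathfrak N]$ and the elements $DY$ and $DU$.

We argue by induction on $i$. If $i=1$, it suffices to note that $Y=\ini_1(y)$. So
let $i\geq 2$. By~\eqref{eq:lam} and Lemma~\ref{lem:der}, $\delta_\beta$ sends
$\ini_{i-1}(\Lambda_{i-1})$ into $\ini_i(\Lambda_i)$ for all $\beta\in H$. There are
three types of elements of weight $i$ to consider.
\begin{enumerate}[(i)]
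\item Those of $[\mathfrak N,\mathfrak N]$ belong to $\ini_i(\Lambda_i)$ by the
induction hypothesis, \eqref{eq:lam} and~\eqref{eq:in}.
\item If $DU$ has weight $i$ then $DY$ has weight $i-1$, and
$DU=\delta_\sigma(DY)\in\ini_i(\Lambda_i)$.
\item If $DY$ has weight $i$ then $D=D'\ad(Z_l)$ for some $l$, and $D'U$ has weight
$i-1$. Expand $\delta_{t_l}(D'U)$ by the Leibniz rule. The term in which $U$ is
differentiated is $D'[Z_l,Y]=DY$. Each of the other terms is zero or of the form
$D_1[[Y,Z_k],D_2U]$, and so belongs to the ideal $[\mathfrak N,\mathfrak N]$ of
$\mathfrak L$. By~(i), it follows that $DY\in\ini_i(\Lambda_i)$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $c\in\mathcal C_j$ and $i\geq w(c)$. By Lemma~\ref{lem:gen},
$\bar c=\ini_{w(c)}(g)$ for some $g\in\Lambda_{w(c)}$. Squaring $g$ repeatedly, we see
from Lemma~\ref{lem:lam}(c) and~\eqref{eq:in} that
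$\xi^{i-w(c)}\bar c\in\ini_i(\Lambda_i)$. Lemma~\ref{lem:basis}(b) then implies that
$N_{j,i}=\Lambda_i\,N_{j,i+1}$ for all $i\geq 2$, and so by iteration,
\[
N_{j,i}=\Lambda_i\,N_{j,3i}.
\]
It remains to show that $N_{j,3i}\subseteq\Lambda_i$. Let $g\in N_{j,3i}$, and write
it in the form~\eqref{eq:hall} with $\nu=3i+1$. By Lemma~\ref{lem:basis}(a), only
elements of $\mathcal C_j$ occur, so $g'\in N\cap\Gamma_i(F)\subseteq\Lambda_i$.
Consider a non-trivial factor $c^{e_c}$. If $\ell(c)\geq i$ then
$c\in N\cap\Gamma_i(F)\subseteq\Lambda_i$. If $\ell(c)<i$ then $w(c)<2i$, and thus
$v_2(e_c)>i$. Now $c\in\Lambda_2$, since $c$ is either $u$ or an element of
$N\cap\Gamma_2(F)$. So $c^{e_c}\in\Lambda_i$ by Lemma~\ref{lem:lam}(c). Hence
$g\in\Lambda_i$.
\end{proof}

We are now in a position to prove the main theorem.

\begin{varthm}[Theorem~\ref{th:two}]
If $n\geq 1$ and $i\geq 2$ then
$\Gamma_i(G_n)=N_{n-1,i}\rtimes(\cdots\rtimes N_{1,i})$, and
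$L_i(G_n)\cong\Z_2^{R_i(n)}$.
\end{varthm}

\begin{proof}
Part~(a) follows by induction on $n$ from~\eqref{eq:dec}, Lemma~\ref{lem:lam}(a)
and Proposition~\ref{prop:key}. By Lemma~\ref{lem:semi}, $L_i(G_n)$ is then the
direct sum of the groups $N_{j,i}/N_{j,i+1}$, $1\leq j\leq n-1$. By
Lemma~\ref{lem:basis}(b), it is a $\Z_2$-vector space with basis given by the cosets
of the braids
\[
c^{2^{i-w(c)}},\quad\text{where $1\leq j\leq n-1$, $c\in\mathcal C_j$ and
$w(c)\leq i$.}
\]
It remains to count these. The group $F_j$ has one generator of weight~$1$ and $j$
generators of weight~$2$. If $b_k$ is the number of its basic commutators of weight
$k$, the Poincar\'e-Birkhoff-Witt theorem gives
\[
\prod_{k\geq 1}(1-s^k)^{b_k}=1-s-js^2
=\det\left(I-s\begin{pmatrix}1&j\\1&0\end{pmatrix}\right).
\]
Taking logarithms and applying M\"obius inversion, we obtain $b_k=V_k(j)$. To pass
to $\mathcal C_j$, we must discard $y$, which is the only basic commutator of
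weight~$1$, as well as the basic commutators in $z_1,\ldots,z_{j-1}$ alone. By
Witt's formula, $W_k(j-1)$ of the latter have length $k$, and these have weight
$2k$. This yields the formula for $R_i(n)$.
\end{proof}

\begin{rems}\label{rem:two}\mbox{}
\begin{enumerate}[(a)]
\item Since $N_{j,2}=N_j^0$, the commutator subgroup of the Artin group of type
$\widetilde C_2$ is the semi-direct product $N_2^0\rtimes N_1^0$ of two free groups
of infinite rank.
\item We have $R_2(n)=n-1$ and $R_3(n)=(n-1)(n+2)/2$. For fixed $n\geq 2$, the term
$j=n-1$ is dominant, and $R_i(n)\sim\theta^{i+1}/((\theta-1)i)$ as $i\to\infty$,
where $\theta=(1+\sqrt{4n-3})/2$.
\item Lemma~\ref{lem:der} fails for a braid that exchanges two of the $z_l$. This is
why the method does not apply in the presence of a second block of size~$2$.
\end{enumerate}
\end{rems}

\chapter{The lower central series of $B_\lambda(\St_n)$}\label{chap:mixed}

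In this chapter, we prove Theorem~\ref{th:mixed}. For the punctured sphere, it is
deduced from Theorem~\ref{th:two} by means of the sequence~\eqref{eq:fn}. For the
sphere itself, we need a lemma on bundles over $\St$ and $\rp$, which will be used
again in Chapter~\ref{chap:proj}.

\section{Generalities}

Let $O\subset SO(3)$ be either the stabiliser $SO(2)$ of a point of $\St$, or the
stabiliser $O(2)$ of a pair of antipodal points. Let $X\to SO(3)/O$ be an
$SO(3)$-equivariant fibre bundle whose fibre $X_0$ over the trivial coset is path
connected. Set $K=\pi_1(X_0)$. Let $\omega\in K$ be the central element represented
by the orbit of the basepoint under one full turn of $SO(2)$.

\begin{lem}\label{lem:rot}\mbox{}
\begin{enumerate}[(a)]
\item The kernel of $K\to\pi_1(X)$ is $\ang{\omega^2}$.
\item Suppose that $O=O(2)$ and $\Gamma_2(K)=\Gamma_3(K)$, and let
$\rho\in O(2)\setminus SO(2)$. Then $2\omega=(1-\rho_*)\omega$ in $K\ab=H_1(X_0;\Z)$.
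If $C=(1-\rho_*)K\ab/\ang{2\omega}$ then
\[
L_i(\pi_1(X))\cong 2^{i-2}C/2^{i-1}C\quad\text{for all $i\geq 2$.}
\]
\end{enumerate}
\end{lem}

\begin{proof}\mbox{}
\begin{enumerate}[(a)]
\item The orbit map $SO(3)\to X$ of the basepoint is a map of bundles over
$SO(3)/O$. So the boundary homomorphism $\pi_2(SO(3)/O)\to K$ factors through
$\pi_1(O)=\Z$, whose generator is sent to $\omega$. The image of $\pi_2(SO(3)/O)$ in
$\pi_1(O)$ is the kernel of the surjection $\pi_1(O)\to\pi_1(SO(3))=\Z_2$, which is
$2\Z$.
\item Conjugation by $\rho$ inverts $SO(2)$, so $\rho_*\omega=-\omega$. The image of
$\Gamma_2(K)$ is normal in $\pi_1(X)$, and lies in every term of the lower central
series. We may therefore replace $\pi_1(X)$ by its quotient $E$ by this subgroup. By
part~(a), $E$ contains $A=K\ab/\ang{2\omega}$ as an Abelian subgroup of index~$2$. A
path in $SO(3)$ from the identity to $\rho$ covers the non-trivial loop of $\rp$, so
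the elements of $E\setminus A$ act on $A$ by $\rho_*$. Hence
$\Gamma_i(E)=(1-\rho_*)^{i-1}A$ for $i\geq 2$. Since $\rho^2=1$, we have
$(1-\rho_*)^2=2(1-\rho_*)$, and so $\Gamma_i(E)=2^{i-2}C$.\qedhere
\end{enumerate}
\end{proof}

\section{The lower central quotients of $B_\lambda(\St_n)$}

\begin{proof}[Proof of Theorem~\ref{th:mixed}]
Let $\lambda'$ consist of the $r$ large blocks of $\lambda$, and $\lambda''$ of the
others. Let $i\geq 2$.

\smallskip
\emph{First suppose that $n\geq 1$.} By~\eqref{eq:fn}, $B_\lambda(\St_n)=K\rtimes Q$,
where $K=B_{\lambda'}(\St_{n+p+2\varepsilon})$ and $Q=B_{\lambda''}(\St_n)$. We use the
notation of Lemma~\ref{lem:semi}. By Proposition~\ref{prop:dps}(b), every $K_i$
contains $\Gamma_2(K)$, so the quotients $K_i/K_{i+1}$ may be computed in $K\ab$. If
$\varepsilon=0$, the action of $Q$ on $K\ab$ is trivial, and $K_i=K_{i+1}$. If
$\varepsilon=1$, it factors through an involution. For each large block $a$, this
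involution exchanges the loops $y_a$ and $y_a'$ around the two points of the block of
size~$2$, and it fixes the other basis elements. Hence $K_i/\Gamma_2(K)$ is free
Abelian on the $r$ elements $2^{i-2}(y_a-y_a')$. In both cases,
\[
L_i(B_\lambda(\St_n))\cong\Z_2^{\varepsilon r}\oplus L_i(Q).
\]
If $\varepsilon=0$ then $Q=P_p(\St_n)$, and if $\varepsilon=1$ then
$Q=B_2(\St_{n+p})\rtimes P_p(\St_n)$. In turn, $P_p(\St_n)$ is an iterated
semi-direct product of the free groups $\pi_1(\St_q)$ of rank $q-1$, where
$n\leq q\leq n+p-1$. In all of these decompositions, the acting group consists of pure
braids, so Lemma~\ref{lem:semi}(b) applies. Theorem~\ref{th:two} and Witt's formula
now give $L_i(Q)\cong\Z^{\alpha_i}\oplus\Z_2^{\varepsilon R_i(n+p)}$, as required.

\smallskip
\emph{Next, suppose that $n=0$ and $p\geq 1$.} Let $\widehat\lambda$ be obtained from
$\lambda$ by deleting a block of size~$1$. The position of the corresponding point
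defines an equivariant bundle $D_\lambda(\St)\to\St$ with fibre
$D_{\widehat\lambda}(\St_1)$. By Lemma~\ref{lem:rot}(a),
$B_\lambda(\St)\cong B_{\widehat\lambda}(\St_1)/\ang{\omega^2}$, where $\omega$ is the full
twist. Either $\omega$ is trivial or its exponent sum is non zero, so $\ang{\omega^2}$
meets the commutator subgroup trivially. The projection therefore restricts to an
isomorphism on $\Gamma_i$ for all $i\geq 2$. The values of $\alpha_i$ and $\beta_i$ are
the same for the pairs $(n,p)$ and $(1,p-1)$, and this completes the proof of
part~(a).

\smallskip
\emph{Finally, suppose that $n=p=0$.} The case $\varepsilon=0$ is
Proposition~\ref{prop:dps}(b), and $B_2(\St)\cong\Z_2$. So let $\varepsilon=1$ and
$\lambda'=(m_1,\ldots,m_r)$, where $r\geq 1$. The space $D_2(\St)$ deformation retracts
onto the subspace $SO(3)/O(2)$ of antipodal pairs. Let $X$ be the restriction of the
bundle $D_\lambda(\St)\to D_2(\St)$ to this subspace. Then $\pi_1(X)\cong B_\lambda(\St)$,
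and Lemma~\ref{lem:rot}(b) applies with $K=B_{\lambda'}(\St_2)$.

The group $K\ab$ has a basis consisting of the $s_a$, the $c_{a,b}$ and the
$y_a=y_{a,1}$. The rotation $\rho$ preserves orientation, so it fixes the $s_a$ and the
$c_{a,b}$. Hence $(1-\rho_*)K\ab$ is generated by the elements $u_a=(1-\rho_*)y_a$. Let
$h_a\colon K\ab\to\Z$ be the total winding number of block $a$ around the axis. It is
the coordinate corresponding to $y_a$, and $h_a\circ\rho_*=-h_a$. Thus $h_a(u_a)=2$ and
$h_a(u_b)=0$ for $b\neq a$, so the $u_a$ are linearly independent. Moreover, for a
suitable direction of rotation we have $h_a(\omega)=m_a$ for all $a$, whence
\[
2\omega=(1-\rho_*)\omega=m_1u_1+\cdots+m_ru_r.
\]
It follows that $C\cong\Z^r/\ang{(m_1,\ldots,m_r)}\cong\Z^{r-1}\oplus\Z_d$. The group
$2^{i-2}\Z_d/2^{i-1}\Z_d$ has order~$2$ if $i-2<v_2(d)$, and is trivial otherwise. This
proves part~(b).
\end{proof}

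\chapter{The lower central series of $B_{1,m}(\rp)$ and $B_{2,m}(\rp)$}\label{chap:proj}

In this last chapter, we prove Theorem~\ref{th:proj}. The first part is another
application of Lemma~\ref{lem:rot}. For the second, we compare $B_{2,m}(\rp)$ with a
semi-direct product of $\Z^2$ by $B_2(\rp)$. Throughout, $m\geq 3$.

\section{The case of $B_{1,m}(\rp)$}

\begin{proof}[Proof of Theorem~\ref{th:proj}(a)]
Consider the equivariant bundle $D_{1,m}(\rp)\to\rp=SO(3)/O(2)$. The fundamental group
of its fibre is $K=B_m(M)$, where $M$ is an open M\"obius band. By
Proposition~\ref{prop:dps}(c), $\Gamma_2(K)=\Gamma_3(K)$ and $K\ab=\Z\oplus\Z_2$. Under a
full turn, each point describes a loop homologous to twice the core of $M$, so
$\omega=(2m,0)$. The map $\rho_*$ reverses the core and preserves the sign of the
permutation, so $\rho_*(e,e')=(-e,e')$. Hence $C=2\Z/4m\Z\cong\Z_{2m}$. By
Lemma~\ref{lem:rot}(b), $L_i(B_{1,m}(\rp))$ has order~$2$ if $0\leq i-2<v_2(2m)$, and is
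trivial for all larger $i$.
\end{proof}

\section{The case of $B_{2,m}(\rp)$}

Let $G=B_{2,m}(\rp)$, $Q=B_2(\rp)$, $M=\rp\setminus\{x_1,x_2\}$ and $K=B_m(M)$. By Van
Buskirk's results~\cite{VB}, $Q$ is the generalised quaternion group of order~$16$, and
$\pi_2(D_2(\rp))$ is trivial. We thus have a short exact sequence
\[
1\to K\to G\to Q\to 1.
\]
The group $Q$ acts by monodromy on $A=H_1(M;\Z)\cong\Z^2$.

\begin{prop}\label{prop:sp}
$L_i(G)\cong L_i(A\rtimes Q)$ for all $i\geq 2$.
\end{prop}

\begin{proof}
Let $X$ be the space of pairs consisting of an element $T$ of $D_2(\rp)$ and an
unordered $m$-tuple of points of $\rp\setminus T$, not necessarily distinct. This is a
bundle over $D_2(\rp)$ whose fibre is the $m$-fold symmetric product of $M$. Since
$m\geq 2$, the fundamental group of the fibre is $H_1(M;\Z)=A$~\cite{Sm}. The bundle has
a section: to two distinct lines of $\mathbb R^3$, associate the line orthogonal to both,
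with multiplicity $m$. Hence $\pi_1(X)\cong A\rtimes Q$.

The inclusion $D_{2,m}(\rp)\subset X$ induces a homomorphism $\psi\colon G\to A\rtimes Q$.
It covers the identity of $Q$, and its restriction to $K$ is the homomorphism $h$ of
Proposition~\ref{prop:dps}(c). So $\psi$ is surjective, and its kernel is that of $h$.
The sign of the permutation of the block of size $m$ is defined on all of $G$, and thus
vanishes on $\Gamma_2(G)$. Proposition~\ref{prop:dps}(c) then shows that
$\ker\psi\cap\Gamma_2(G)=\Gamma_2(K)$, and that $\Gamma_2(K)\subseteq\Gamma_i(G)$ for all
$i$. Therefore $\Gamma_i(G)/\Gamma_2(K)\cong\Gamma_i(A\rtimes Q)$ via $\psi$ for all
$i\geq 2$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:proj}(b)]
Let $a,b\in A$ be the classes of small loops around $x_1$ and $x_2$, oriented coherently
in a disc that contains both points. They form a basis of $A\otimes\mathbb Q$. The
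half-twist in this disc exchanges $a$ and $b$. The braid that moves $x_1$ along an
orientation-reversing loop and leaves $x_2$ in place sends $a$ to $-a$ and fixes $b$. The
product of these two braids thus acts on $A$ by an automorphism $J$ satisfying $J^2=-1$.

Let $A_1=A$ and $A_{i+1}=[A\rtimes Q,A_i]$. We claim that $A_{i+1}$ has index~$2$ in
$A_i$ for all $i$. By induction, $A_i$ is a non-zero $Q$-invariant subgroup of $A$, and so
is a free module of rank one over the ring $\Z[J]$ of Gaussian integers. Hence $(J-1)A_i$
has index~$2$ in $A_i$, and it is contained in $A_{i+1}$. On the other hand,
$A_{i+1}\neq A_i$, because a finite $2$-group acting on a non-zero finite $\Z_2$-vector
space, here $A_i/2A_i$, has non-zero coinvariants. This proves the claim.

By Proposition~\ref{prop:sp} and Lemma~\ref{lem:semi}(a), $L_i(G)\cong\Z_2\oplus L_i(Q)$
for all $i\geq 2$. The subgroups $\Gamma_2(Q)$, $\Gamma_3(Q)$ and $\Gamma_4(Q)$ have orders
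$4$, $2$ and $1$ respectively, which completes the proof.
\end{proof}

\end{document}
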